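\documentclass[10pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=brown]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ab}{\mathbb A}
\newcommand{\1}{\mathbf 1}
\newcommand{\As}{\mathscr A}
\newcommand{\Bs}{\mathscr B}
\newcommand{\Fs}{\mathscr F}
\newcommand{\Ns}{\mathscr N}
\newcommand{\Ss}{\mathscr S}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
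\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\title[Kernels for Intrinsic Characterizations]{The Kernels that Characterize Besov-Triebel-Lizorkin-Morrey-type Spaces on a Lipschitz Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a special Lipschitz domain $\Omega$, we find all dyadic families $(\phi_j)_{j=0}^\infty$ of Schwartz kernels, supported in the cone of $\Omega$, for which the sequence $(2^{js}\1_\Omega\cdot(\phi_j*f))_{j=0}^\infty$ gives an equivalent (quasi-)norm on $\mathscr B_{pq}^{s\tau}(\Omega)$, $\mathscr F_{pq}^{s\tau}(\Omega)$ or $\mathscr N_{pq}^{s\tau}(\Omega)$. The result covers all parameters. The necessary and sufficient conditions are that the moments of $\phi_1$ of order at most $s+n(\tau-\frac1p)_+$ vanish, and that the Laplace transforms of the kernels satisfy a Tauberian condition at the complex frequencies whose real parts are normal to $\Omega$. Small exterior balls determine the normals that matter at high frequencies, and large exterior balls those that matter at low frequencies.

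In particular the usual Tauberian condition is insufficient on every special Lipschitz domain, which answers a question of Yao. As an application we determine the homogeneous constant coefficient systems that can replace $\nabla^m$ in the characterization via derivatives.
\end{abstract}
\maketitle

\section{Introduction}

Let $\rho:\R^{n-1}\to\R$ be Lipschitz and consider the \textit{special Lipschitz domain} $\Omega=\{x_n>\rho(x')\}$. The Besov and Triebel-Lizorkin norms on $\Omega$ are defined as infima over extensions. Rychkov \cite[Theorem 3.2]{Ry} showed how to compute them from the distribution itself, using kernels supported in a cone. Yao \cite[Theorem 1]{Yao} extended this to the Besov-type, Triebel-Lizorkin-type and Besov-Morrey spaces, and thereby to $\Fs^s_{\infty q}$. His theorem is the equivalence
\begin{equation}\label{E:main}
\|f\|_{\As^{s\tau}_{pq}(\Omega)}\approx\|f\|_\phi:=\big\|\big(2^{js}\1_\Omega\cdot(\phi_j*f)\big)_{j=0}^\infty\big\|_X,\qquad f\in\Ss'(\Omega),
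\end{equation}
where $X=\ell^qL^p_\tau$, $L^p_\tau\ell^q$, $\ell^qM^p_\tau$ for $\As=\Bs$, $\Fs$, $\Ns$ respectively (see Definition \ref{D:spaces}). It assumes that the $\phi_j$ with $j\ge1$ are dyadic dilates of one function with vanishing moments of all orders, that all kernels are supported in $\{y_n<-\|\nabla\rho\|_{L^\infty}|y'|\}$, and that $\sum_j\phi_j=\delta_0$. The related results known to us, such as \cite{Ke,GHS}, also rest on Rychkov's telescoping kernels.

On $\R^n$ the identity $\sum_j\phi_j=\delta_0$ is not needed. It may be replaced by the \textit{Tauberian condition}: for some $c,\eps>0$,
\begin{equation}\label{E:taub}
|\hat\phi_0(\xi)|>c\quad\text{for }|\xi|<\eps,\qquad|\hat\phi_1(\xi)|>c\quad\text{for }\eps/2<|\xi|<2\eps.
\end{equation}
See \cite{BPT,YY,WYY}. In \cite[Section 4]{Yao} it is asked whether \eqref{E:taub} also suffices on $\Omega$. We show that it does not. More generally, for each fixed $\Omega$ and each choice of parameters, we determine exactly when \eqref{E:main} holds.

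\medskip
Write $\kappa^{(j)}(x):=2^{jn}\kappa(2^jx)$, and let
\[
K:=\{y\in\R^n:\Omega-ty\subseteq\Omega\text{ for all }t\ge0\}.
\]
This is a closed convex cone containing $\{y_n\le-\|\nabla\rho\|_{L^\infty}|y'|\}$. Let $\Ss_K$ be the set of Schwartz functions supported in $K$. A \textit{dyadic family} is a sequence $\phi=(\phi_j)_{j=0}^\infty\subset\Ss_K$ with $\phi_j=\varphi^{(j)}$ for all $j\ge1$; we call $\varphi$ its \textit{generator}. No relation between $\phi_0$ and $\varphi$ is assumed. The kernels may be $d'\times d$ matrices, and then $f$ takes values in $\C^d$.

For $\kappa\in\Ss_K$ we use the Laplace transform
\[
\Lc\kappa(z):=\int\kappa(y)e^{z\cdot y}dy,\qquad z\in\C^n,\quad\re z\in K^\circ:=\{\eta\in\R^n:\eta\cdot y\le0\text{ for all }y\in K\}.
\]
For $0<t<\infty$ let $\Gamma_t=\Gamma_t(\Omega)$ be the set of $\eta\in\R^n$ for which there is an $x_0\in\overline\Omega$ with
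\begin{equation}\label{E:prox}
\eta\cdot(x-x_0)\ge-\tfrac{|\eta|}{2t}|x-x_0|^2\qquad\text{for all }x\in\Omega.
\end{equation}
For $\eta\ne0$ this says that the open ball of radius $t$ centered at $x_0-t\eta/|\eta|$ misses $\Omega$. The cones $\Gamma_t$ decrease as $t$ grows, and we put
\[
\Gamma_0:=\overline{\textstyle\bigcup_{t>0}\Gamma_t},\qquad\Gamma_\infty:=\textstyle\bigcap_{t>0}\overline{\Gamma_t}.
\]
Taking $x=x_0-\eps y$ in \eqref{E:prox} shows that $\Gamma_\infty\subseteq\Gamma_0\subseteq K^\circ$. These two cones need not be convex.

Our main result is the following.

\begin{thm}[Classification of the kernels]\label{T:main}
Let $\Omega\subset\R^n$ be a special Lipschitz domain and let $\phi$ be a dyadic family with generator $\varphi$. Let $\As\in\{\Bs,\Fs,\Ns\}$, $0<p,q\le\infty$, $s\in\R$ and $\tau\ge0$, with $p<\infty$ if $\As=\Fs$ and $\tau\le1/p$ if $\As=\Ns$. Then \eqref{E:main} holds if and only if the following three conditions do.
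\begin{enumerate}
\item[\textup{(M)}] $\int y^\alpha\varphi(y)dy=0$ whenever $|\alpha|\le\sigma:=s+n(\tau-\frac1p)_+$.
\item[\textup{(T.a)}] $\bigcap_{j\in\Z}\ker\Lc\varphi(2^jz)=\{0\}$ for every $z\ne0$ with $\re z\in\Gamma_0$.
\item[\textup{(T.b)}] $\bigcap_{j\ge0}\ker\Lc\phi_j(z)=\{0\}$ for every $z$ with $\re z\in\Gamma_\infty$.
\end{enumerate}
More precisely:
\begin{enumerate}[\upshape(i)]
\item \textup{(T.a)} and \textup{(T.b)} imply $\|f\|_{\As^{s\tau}_{pq}(\Omega)}\lesssim\|f\|_\phi$ for all $f\in\Ss'(\Omega)$, with no moment condition.
\item $\|f\|_\phi\lesssim\|f\|_{\As^{s\tau}_{pq}(\Omega)}$ holds for all $f\in\Ss'(\Omega)$ if and only if \textup{(M)} holds.
\item If \textup{(M)} holds and $\|f\|_{\As^{s\tau}_{pq}(\Omega)}\lesssim\|f\|_\phi$ for all $f\in C_c^\infty(\R^n)|_\Omega$, then \textup{(T.a)} and \textup{(T.b)} hold.
\end{enumerate}
\end{thm}

For scalar kernels, (T.a) and (T.b) say that the listed functions have no common zero. They do not depend on the function space. The restriction $\tau\le1/p$ only excludes $\Ns^{s\tau}_{pq}=\{0\}$, and the spaces $\Fs^s_{\infty q}=\Bs^{s,1/q}_{qq}$ are included with $\sigma=s$ (see \cite[Remark 7]{Yao}). The families of \cite[Theorem 1]{Yao} satisfy all three conditions, by \eqref{E:sum} below.

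\begin{cor}\label{C:counter}
On every special Lipschitz domain there is a scalar dyadic family, supported in $\{y_n<-\|\nabla\rho\|_{L^\infty}|y'|\}$, which satisfies \eqref{E:taub} and has vanishing moments of all orders for $j\ge1$, but for which \eqref{E:main} fails for all the parameters in Theorem \ref{T:main}.
\end{cor}

Matrix kernels also give a sharp form of the characterization via derivatives in \cite{SY} and \cite[Theorem 2]{Yao}. The definition of $\Gamma_0$ makes sense for bounded domains too. There $\Gamma_0=\R^n$, because $\eta\cdot x$ attains its minimum on $\overline\Omega$.

\begin{thm}[Equivalent norms via a system]\label{T:der}
Let $\Omega$ be a special or bounded Lipschitz domain, and let the parameters be as in Theorem \ref{T:main}. Let $\Ab=\sum_{|\alpha|=m}A_\alpha\partial^\alpha$ with $m\ge1$ and $A_\alpha\in\C^{d'\times d}$. Then
\begin{equation}\label{E:der}
\|f\|_{\As^{s,\tau}_{pq}(\Omega)}\approx\|f\|_{\As^{s-m,\tau}_{pq}(\Omega)}+\|\Ab f\|_{\As^{s-m,\tau}_{pq}(\Omega)},\qquad f\in\Ss'(\Omega),
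\end{equation}
if and only if $\Ab(z):=\sum_\alpha A_\alpha z^\alpha$ is injective for every $z\ne0$ with $\re z\in\Gamma_0(\Omega)$.
\end{thm}

The choice $\Ab f=(\partial_1^mf,\dots,\partial_n^mf)$ answers \cite[Question 26]{Yao} affirmatively. For Sobolev spaces, conditions of this kind go back to Aronszajn \cite{Ar} on smooth domains, and the case of bounded Lipschitz domains is due to Smith \cite{Sm1,Sm2}. For derivatives in the classical scales see also \cite[Section 6.5]{VSD}.

\begin{rem}
The proofs in \cite{Ry,Yao} recover $f$ from a formula $f=\sum_j\psi_j*\phi_j*f$ with $\psi_j\in\Ss_K$. Under the hypotheses of Theorem \ref{T:main} such a formula may not exist; see Example \ref{X:wedge}. We instead prove a Liouville theorem for the equations $\phi_j*g=0$ on limits of rescaled copies of $\Omega$, and deduce the estimate by blow-up, in the spirit of Simon \cite{Si}. Exponential solutions are found as joint approximate eigenvectors, an idea from the theory of joint spectra \cite{SZ}. The passage to small exponents is the absorption argument of Str\"omberg and Torchinsky \cite{ST}, as in \cite{BPT,Ry}. The norm estimates for maximal functions follow the pattern of \cite{YY,Yao}.
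\end{rem}

\section{Function Spaces and Notations}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions under consideration. The set of restrictions to $\Omega$ of tempered distributions is $\Ss'(\Omega)$. If $\kappa\in\Ss_K$ and $f\in\Ss'(\Omega)$, then $\kappa*f$ is a well-defined smooth function on $\Omega$, because $\Omega-K\subseteq\Omega$. The dyadic cubes of side $2^{-J}$ form the set $\Qc_J$, and $J_+:=\max(J,0)$.

\begin{defn}\label{D:spaces}
For a sequence $h=(h_j)_{j\ge0}$ of functions on $\R^n$, put
\begin{gather*}
\|h\|_{\ell^qL^p_\tau}:=\sup_{J\in\Z,\,Q\in\Qc_J}2^{nJ\tau}\|(h_j)_{j\ge J_+}\|_{\ell^q(L^p(Q))},\qquad
\|h\|_{L^p_\tau\ell^q}:=\sup_{J\in\Z,\,Q\in\Qc_J}2^{nJ\tau}\|(h_j)_{j\ge J_+}\|_{L^p(Q;\ell^q)},\\
\|h\|_{\ell^qM^p_\tau}:=\big\|(\|h_j\|_{M^p_\tau})_{j\ge0}\big\|_{\ell^q},\qquad\text{where}\quad\|g\|_{M^p_\tau}:=\sup_{J\in\Z,\,Q\in\Qc_J}2^{nJ\tau}\|g\|_{L^p(Q)}.
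\end{gather*}
Fix $\lambda_0\in\Ss$ with $\hat\lambda_0=1$ on $B(0,1)$ and $\supp\hat\lambda_0\subset B(0,2)$, and set $\lambda_j:=\lambda_0^{(j)}-\lambda_0^{(j-1)}$ for $j\ge1$. With $X$ corresponding to $\As$ as in \eqref{E:main}, define $\|f\|_{\As^{s\tau}_{pq}(\R^n)}:=\|(2^{js}\lambda_j*f)_j\|_X$. The norm of $\As^{s\tau}_{pq}(\Omega)$ is the infimum of the norms of all extensions, and may be infinite.
\end{defn}

From now on the parameters are as in Theorem \ref{T:main}, and we abbreviate $\As^s:=\As^{s\tau}_{pq}(\Omega)$. With $\mu:=\min(1,p,q)$, the functional $\|\cdot\|_X^\mu$ is subadditive. We use the following known results.

\begin{enumerate}[label=(K.\alph*)]
\item\label{K:ry} (\cite[Proposition 2.1 and Theorem 4.1]{Ry}; see \cite[Lemma 9 and Corollary 19]{Yao}.) There are scalar dyadic families $\theta$ and $\psi$, supported in $\{y_n<-\|\nabla\rho\|_{L^\infty}|y'|\}$, whose generators $\vartheta$ and $\varpi$ have vanishing moments of all orders, such that
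\[
\textstyle\int\theta_0=1,\qquad\vartheta=\theta_0-\theta_0^{(-1)},\qquad f=\sum_k\psi_k*\theta_k*f\quad\text{in }\Ss'(\R^n).
\]
For $f\in\Ss'(\Omega)$ the series $Ef:=\sum_k\psi_k*(\1_\Omega\cdot(\theta_k*f))$ converges in $\Ss'(\R^n)$ to an extension of $f$.

\item\label{K:yao} (\cite[Theorem 1]{Yao}.) For this family $\theta$ we have $\|f\|_\theta\lesssim\|f\|_{\As^s}$.

\item\label{K:orth} (Taylor's formula; cf.\ \cite[Lemma 2.1]{BPT}.) If the moments of $\kappa\in\Ss$ of order less than $L\in\Z_{\ge0}$ vanish, then for all $M,N>0$,
\[
\int|\kappa^{(j)}*\psi_k(y)|(1+2^k|y|)^Ndy\lesssim\begin{cases}2^{-L(j-k)},&0\le k\le j,\\2^{-M(k-j)},&0\le j<k.\end{cases}
\]

\item\label{K:ops} (See \cite{YSY,WYY} and \cite[Remark 24]{Yao}.) Invertible affine changes of variables and multiplication by $C_c^\infty$ functions are bounded on $\As^{s\tau}_{pq}(\R^n)$. Each $\partial_i$ maps this space boundedly into $\As^{s-1,\tau}_{pq}(\R^n)$.
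\end{enumerate}

Integration by parts gives $\Lc(\partial_i\kappa)(z)=-z_i\Lc\kappa(z)$, so $\Lc\kappa(tz)\to0$ as $t\to\infty$ when $z\ne0$. By telescoping, for $\re z\in K^\circ$,
\begin{equation}\label{E:sum}
\sum_{j\ge0}\Lc\theta_j(z)=1,\qquad\text{and}\qquad\sum_{j\in\Z}\Lc\vartheta(2^jz)=1\quad\text{if }z\ne0.
\end{equation}

We use a version of Peetre's maximal function that runs over all scales.

\begin{defn}
For $a=(j,x)$ and $b=(k,y)$ in $\Z_{\ge0}\times\R^n$, let
\[
D(a,b):=2^{|j-k|}+2^{\max(j,k)}|x-y|.
\]
For a function $H\ge0$ on $\Z_{\ge0}\times\Omega$ and $N>0$, let
\[
H_N^*(a):=\sup_{b\in\Z_{\ge0}\times\Omega}H(b)D(a,b)^{-N},\qquad a\in\Z_{\ge0}\times\R^n.
\]
We write $\|H\|_{X^s}:=\|(2^{js}H(j,\cdot))_j\|_X$, extending $H$ by zero where it is undefined. Given $f\in\Ss'(\Omega)$ and $r>0$, we set
\[
\Theta(j,x):=|\theta_j*f(x)|,\quad\Phi(j,x):=|\phi_j*f(x)|,\quad\Phi_r(j,x):=\Big(2^{jn}\int_{\Omega\cap B(x,2^{-j})}\Phi(j,y)^rdy\Big)^{1/r}.
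\]
\end{defn}

Since $\max(j,k)+|k-l|\ge\max(j,l)$, we have $D(a,c)\le D(a,b)D(b,c)$. Hence
\begin{equation}\label{E:mod}
H_N^*(a)\le D(a,b)^NH_N^*(b).
\end{equation}
In particular $H_N^*$ is finite everywhere or nowhere.

Let $\kappa\in\Ss_K$ have vanishing moments of order less than $L$. Expanding $\kappa^{(j)}*f=\sum_k(\kappa^{(j)}*\psi_k)*(\theta_k*f)$ and using \ref{K:orth} and \eqref{E:mod}, we get
\begin{equation}\label{E:dom}
|\kappa^{(j)}*f(x)|\lesssim\sum_{l=0}^j2^{-Ll}\Theta_N^*(j-l,x),\qquad j\ge0,\ x\in\Omega.
\end{equation}
The right side is $\lesssim\Theta_N^*(j,x)$ if $L>N$ or $j=0$. In the same way $|\lambda_j*Ef(x)|\lesssim\Theta_N^*(j,x)$ for all $x\in\R^n$. Thus
\begin{equation}\label{E:ext}
\|f\|_{\As^s}\lesssim\|\Theta_N^*\|_{X^s},\qquad f\in\Ss'(\Omega).
\end{equation}

\section{Proof of the Theorems}

We begin with the limit domains. Let $\Hc$ consist of the sets $U=\{x_n>\varrho(x')\}$, where $\varrho$ is a locally uniform limit of defining functions of domains $2^k(\Omega-x)$ with $k\in\Z$ and $x\in\R^n$. We allow $\varrho\equiv-\infty$, that is, $U=\R^n$. Define $\Hc_1\subseteq\Hc$ in the same way using only $k=0$. Both classes are invariant under translations, and $\Hc$ is also invariant under dyadic dilations. Every $U\in\Hc$ is connected and satisfies $U-K\subseteq U$. So convolutions with scalar kernels in $\Ss_K$ act on polynomially bounded functions on $U$, and they commute with all convolutions with kernels in $\Ss_K$.

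The Arzel\`a-Ascoli theorem and weak$^*$ compactness give the following principle, which also holds with $\Hc_1$ in place of $\Hc$.

\begin{enumerate}
\item[(C)] Let $U_\nu\in\Hc$ with $0\in\overline{U_\nu}$, and let $|g_\nu(x)|\le C(1+|x|)^N$ on $U_\nu$. Along a subsequence, $U_\nu\to U\in\Hc$ with $0\in\overline U$, and $\1_{U_\nu}g_\nu$ converges locally weakly$^*$ to a function $g$. Moreover $\kappa*g_\nu(x)\to\kappa*g(x)$ for all $\kappa\in\Ss_K$ and $x\in\overline U$.
\end{enumerate}
Each compact subset of $U$ lies in $U_\nu$ for large $\nu$. Therefore convolution equations and constant coefficient differential equations pass to the limit.

\begin{lemma}\label{L:geo}
Suppose that $\eta\cdot x$ is bounded below on some $U\in\Hc$. Then $\eta\in\Gamma_0$. If $U\in\Hc_1$, then $\eta\in\Gamma_\infty$.
\end{lemma}

\begin{proof}
We may assume that $|\eta|=1$, $0\in U$ and $\eta\cdot x\ge-c$ on $U$. Let $\Omega_\nu=2^{k_\nu}(\Omega-x_\nu)\to U$ and fix $T>c+1$. Let $u_\nu$ be a point of $\overline{\Omega_\nu}$ nearest to $-T\eta$, and write $u_\nu+T\eta=t_\nu e_\nu$ with $|e_\nu|=1$ and $t_\nu\ge0$. For large $\nu$ we have $0\in\Omega_\nu$, so $t_\nu\le T$. Along a subsequence, $u_\nu\to u\in\overline U$, $t_\nu\to t$ and $e_\nu\to e$. Since $te\cdot\eta=u\cdot\eta+T\ge T-c$, we have $t\ge T-c$ and $e\cdot\eta\ge1-c/T$.

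The ball $B(-T\eta,t_\nu)$ misses $\Omega_\nu$, so $e_\nu\in\Gamma_{2^{-k_\nu}t_\nu}(\Omega)$. Hence $e\in\Gamma_0$, and $e\in\overline{\Gamma_{T-c-1}}$ if all $k_\nu=0$. As $T\to\infty$ we have $e\to\eta$, which proves both claims.
\end{proof}

Let $\mathcal G\in\{\Hc,\Hc_1\}$ and let $\mathcal K\subseteq\Ss_K$ be a set of $d'\times d$ kernels. Denote by $Y(\mathcal G,\mathcal K)$ the Banach space of families $g=(g_U)_{U\in\mathcal G}$ such that
\[
\|g\|:=\sup_U\|g_U\|_{L^\infty(U;\C^d)}<\infty,\qquad\kappa*g_U=0\ \text{ on }U\quad\text{for all }\kappa\in\mathcal K,\ U\in\mathcal G.
\]
A solution on a single $U$ is an element of this space whose other components vanish. For scalar $\omega\in\Ss_K$, write $T_\omega$ for convolution with $\omega$, and let $T_k$ be convolution with $\theta_0^{(k)}$.

\begin{lemma}\label{L:exp}
Suppose that $T_\omega$ has positive spectral radius on $Y(\mathcal G,\mathcal K)$. Then there are $z\in\C^n$ and $v\in\C^d\setminus\{0\}$ such that $\Lc\omega(z)\ne0$ and $\Lc\kappa(z)v=0$ for all $\kappa\in\mathcal K$. Here $\re z\in\Gamma_0$, and $\re z\in\Gamma_\infty$ if $\mathcal G=\Hc_1$.
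\end{lemma}

\begin{proof}
Boundary points of the spectrum are approximate eigenvalues. So there are $\zeta\ne0$ and unit vectors $g^\nu$ with $\|(T_\omega-\zeta)g^\nu\|\to0$. Choose $U_\nu$ and $x_\nu\in U_\nu$ with $|\omega*g^\nu_{U_\nu}(x_\nu)|\ge|\zeta|/2$. Translate $x_\nu$ to the origin and apply (C). We obtain a bounded solution $g$ on some $U\in\mathcal G$ with $\omega*g=\zeta g$ and $|\omega*g(0)|\ge|\zeta|/2$. Thus $Y_0:=\ker(T_\omega-\zeta)\ne\{0\}$.

On $Y_0$ the derivatives $\partial_i=\zeta^{-1}T_{\partial_i\omega}$ are commuting bounded operators. Suppose that $z_1,\dots,z_{i-1}$ have been found such that
\[
Y_{i-1}:=\{g\in Y_0:(\partial_l+z_l)g=0\text{ for }l<i\}\ne\{0\}.
\]
Let $-z_i$ be an approximate eigenvalue of $\partial_i$ on $Y_{i-1}$. The corresponding unit vectors satisfy $\|T_\omega g^\nu\|=|\zeta|$, so the same translation and limit give $Y_i\ne\{0\}$.

A nonzero component of an element of $Y_n$ has the form $e^{-z\cdot x}v$ and is bounded on its domain. Lemma \ref{L:geo} locates $\re z$. Finally $\kappa*(e^{-z\cdot x}v)=e^{-z\cdot x}\Lc\kappa(z)v$, which gives $\Lc\kappa(z)v=0$ and $\Lc\omega(z)=\zeta$.
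\end{proof}

To use Lemma \ref{L:exp} we must show that some spectral radius is positive. This rests on two elementary facts about a commutative Banach algebra. First, if $S=T-T^2$ has spectral radius less than $1/4$, then $(2T-I)^2=I-4S$ shows that
\begin{equation}\label{E:idem}
P(T):=T+(T-\tfrac12I)\big((I-4S)^{-1/2}-I\big)
\end{equation}
is an idempotent. Second, idempotents $P,P'$ satisfy $(P-P')^3=P-P'$. So they are equal if $P-P'$ has spectral radius less than $1$.

\begin{lemma}\label{L:bdd}
Assume \textup{(T.a)}. If $U\in\Hc$, $g\in L^\infty(U)$ and $\varphi^{(j)}*g=0$ on $U$ for all $j\in\Z$, then $g$ is constant.
\end{lemma}

\begin{proof}
We work on $Y=Y(\Hc,\{\varphi^{(j)}\}_{j\in\Z})$. By (T.a), only $z=0$ can occur in Lemma \ref{L:exp}. So $T_\omega$ is quasinilpotent whenever $\int\omega=0$. This applies to $T_k-T_k^2$ and $T_k-T_{k+1}$ for every $k\in\Z$. Hence $P_k:=P(T_k)$ is defined, and $P_k-T_k$ and $P_k-P_{k+1}$ are quasinilpotent. It follows that $P_k=P$ does not depend on $k$.

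The dilation $(Wg)_U(x):=g_{2U}(2x)$ is a surjective isometry of $Y$, and $WT_kW^{-1}=T_{k+1}$. Therefore $W$ commutes with $P$. Since $T_0(I-P)=(T_0-P)(I-P)$ is quasinilpotent, there is an $m\ge1$ with
\[
\|T_k^m(I-P)\|=\|T_0^m(I-P)\|\le\tfrac12\qquad\text{for all }k\in\Z.
\]
As $k\to+\infty$, $T_k^mg\to g$ weakly$^*$ in each component. So every $g$ in the range of $I-P$ satisfies $\|g\|\le\frac12\|g\|$. This gives $P=I$.

Consequently $T_0-I$ is quasinilpotent, $T_0$ is invertible, and $\|T_k^{-1}\|=\|T_0^{-1}\|$ for all $k$. Then $\nabla g=(\nabla\theta_0^{(k)})*T_k^{-1}g$ has norm at most $C2^k\|g\|$. Let $k\to-\infty$.
\end{proof}

Next we allow polynomial growth. Fix $N\ge0$. For $U\in\Hc$ and $0\le\delta\le1$, let $Z(U,\delta)$ be the Banach space of functions $g$ with
\[
\|g\|_\delta:=\|(1+\delta|x|)^{-N}g\|_{L^\infty(U)}<\infty,\qquad\varphi^{(j)}*g=0\ \text{ on }U\quad\text{for all }j\ge1.
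\]
The operators $T_k$ with $k\ge0$ are bounded on these spaces, uniformly in $k$, $U$ and $\delta$.

\begin{lemma}\label{L:bern}
Assume \textup{(T.a)}. There is a $k_0\ge0$ such that $\|I-T_{k_0}\|\le\frac12$ on every $Z(U,\delta)$.
\end{lemma}

\begin{proof}
Let $\omega\in\Ss_K$ with $\int\omega=0$. We claim that $\|T_{\omega^{(k)}}\|\to0$ as $k\to\infty$, uniformly in $U$ and $\delta$. Otherwise there are $c>0$, $k_\nu\to\infty$, unit vectors $g_\nu\in Z(U_\nu,\delta_\nu)$ and points $x_\nu\in U_\nu$ such that the functions
\[
h_\nu(u):=(1+\delta_\nu|x_\nu|)^{-N}g_\nu(x_\nu+2^{-k_\nu}u),\qquad u\in2^{k_\nu}(U_\nu-x_\nu),
\]
satisfy $|\omega*h_\nu(0)|\ge c$. We have $|h_\nu(u)|\le(1+2^{-k_\nu}|u|)^N$, and $\varphi^{(j)}*h_\nu=0$ for $j>-k_\nu$. The limit $h$ given by (C) is therefore constant, by Lemma \ref{L:bdd}. Then $\omega*h(0)=0$, a contradiction.

Given a small $\eps>0$, the claim provides $k_0$ such that $\|T_k-T_k^2\|+\|T_k-T_{k+1}\|\le\eps$ for $k\ge k_0$. By \eqref{E:idem}, $\|P(T_k)-T_k\|\le C\eps$, with $C$ depending only on $\theta_0$ and $N$. For small $\eps$ it follows that $P(T_k)=P$ is independent of $k\ge k_0$. Letting $k\to\infty$ in $\|Pg-T_kg\|_\delta\le C\eps\|g\|_\delta$ gives $\|P-I\|\le C\eps$. Hence $\|I-T_{k_0}\|\le2C\eps\le\frac12$.
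\end{proof}

\begin{prop}[Liouville theorems]\label{P:liou}
Assume \textup{(T.a)}. Let $U\in\Hc$ and let $|g(x)|\le C(1+|x|)^N$ on $U$.
\begin{enumerate}[\upshape(a)]
\item If $\varphi^{(j)}*g=0$ on $U$ for all $j\in\Z$, then $g$ is a polynomial.
\item If \textup{(T.b)} holds, $U\in\Hc_1$, and $\phi_j*g=0$ on $U$ for all $j\ge0$, then $g=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma \ref{L:bern}, $\partial_i=T_{\partial_i\theta_0^{(k_0)}}T_{k_0}^{-1}$ is bounded on $Z(U',1)$, uniformly in $U'\in\Hc$. For $l\ge0$ the function $g(2^l\cdot)$ belongs to $Z(2^{-l}U,1)$ and has norm at most $C2^{lN}$. Thus
\[
2^{l|\alpha|}|\partial^\alpha g(x)|\le C_\alpha2^{lN}(1+2^{-l}|x|)^N,\qquad x\in U.
\]
Letting $l\to\infty$ gives $\partial^\alpha g=0$ for $|\alpha|>N$.

(b) By Lemma \ref{L:bern} with $\delta=0$, we have $\|I-T_{k_0}\|\le\frac12$ on $Y:=Y(\Hc_1,\{\phi_j\}_{j\ge0})$. If $Y\ne\{0\}$, then $T_{k_0}$ has positive spectral radius, and Lemma \ref{L:exp} contradicts (T.b). So $Y=\{0\}$.

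Now suppose that $g\ne0$. For $0<\delta\le1$ we have $\|T_{k_0}g\|_\delta\ge\frac12\|g\|_\delta$. So there is an $x_\delta\in U$ such that
\[
h_\delta(u):=\|g\|_\delta^{-1}(1+\delta|x_\delta|)^{-N}g(x_\delta+u)
\]
satisfies $|T_{k_0}h_\delta(0)|\ge\frac14$. Also $|h_\delta(u)|\le(1+\delta|u|)^N$. Applying (C) as $\delta\to0$ produces a nonzero element of $Y$, which is impossible.
\end{proof}

The Liouville theorems yield the pointwise estimate that takes the place of the reproducing formula.

\begin{prop}\label{P:point}
Assume \textup{(T.a)} and \textup{(T.b)}. For all $N,r>0$ there is a $C$ such that $\Theta_N^*\le C(\Phi_r)_N^*$ on $\Z_{\ge0}\times\R^n$ for every $f\in\Ss'(\Omega)$.
\end{prop}

\begin{proof}
\emph{Step 1: $\Theta_N^*\le C\Phi_N^*$ whenever $\Theta_N^*$ is finite.}
Suppose not. Then there are distributions $f_\nu$ and points $a_\nu$ such that the functions $\Theta,\Phi$ of $f_\nu$ satisfy $\nu\Phi_N^*(a_\nu)<\Theta_N^*(a_\nu)<\infty$. Choose $b_\nu=(k_\nu,x_\nu)$ with $x_\nu\in\Omega$ and $\Theta(b_\nu)D(a_\nu,b_\nu)^{-N}\ge\frac12\Theta_N^*(a_\nu)$. Normalize $f_\nu$ so that $\Theta(b_\nu)=1$. By submultiplicativity of $D$,
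\begin{equation}\label{E:norm}
\Theta(c)\le2D(b_\nu,c)^N,\qquad\Phi(c)\le\tfrac2\nu D(b_\nu,c)^N,\qquad c\in\Z_{\ge0}\times\Omega.
\end{equation}
By \ref{K:ry},
\begin{equation}\label{E:repr}
\theta_{k_\nu}*f_\nu(x_\nu)=\sum_{k\ge0}(\theta_{k_\nu}*\psi_k)*(\theta_k*f_\nu)(x_\nu).
\end{equation}
The left side has modulus $1$. By \eqref{E:norm} and \ref{K:orth}, the $k$th term is at most $C2^{-|k-k_\nu|}$. So it suffices to find a subsequence along which, for each fixed $l$, the term with $k=k_\nu+l$ tends to zero. We may assume that $k_\nu\to\infty$ or that $k_\nu$ is constant.

Suppose that $k_\nu\to\infty$. For fixed $j,l\in\Z$ and large $\nu$, define on $U_\nu:=2^{k_\nu}(\Omega-x_\nu)$
\[
g_{\nu,l}(u):=(\theta_{k_\nu+l}*f_\nu)(x_\nu+2^{-k_\nu}u),\qquad h_{\nu,j}(u):=(\phi_{k_\nu+j}*f_\nu)(x_\nu+2^{-k_\nu}u).
\]
By \eqref{E:norm}, $|g_{\nu,l}(u)|\le C_l(1+|u|)^N$ and $|h_{\nu,j}(u)|\le C_j\nu^{-1}(1+|u|)^N$. By (C) and a diagonal argument, $U_\nu\to U\in\Hc$ and $g_{\nu,l}\to g_l$ for every $l$. Since $\varphi^{(j)}*g_{\nu,l}=\vartheta^{(l)}*h_{\nu,j}$ on $U_\nu$, we get $\varphi^{(j)}*g_l=0$ on $U$ for all $j\in\Z$. By Proposition \ref{P:liou}(a), $g_l$ is a polynomial on $U$. The term $k=k_\nu+l$ in \eqref{E:repr} is $\vartheta*\varpi^{(l)}*g_{\nu,l}(0)$. It tends to $\vartheta*\varpi^{(l)}*g_l(0)$, which is zero by the vanishing moments.

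Suppose that $k_\nu$ is constant. Take $g_{\nu,k}(u):=(\theta_k*f_\nu)(x_\nu+u)$ on $\Omega-x_\nu$, for $k\ge0$. In the same way, the limits $g_k$ solve $\phi_j*g_k=0$ for all $j\ge0$ on some $U\in\Hc_1$. They vanish by Proposition \ref{P:liou}(b). Again each term of \eqref{E:repr} tends to zero. This proves Step 1.

\smallskip
\emph{Step 2: $\Theta_N^*\le C(\Phi_r)_N^*$ whenever $\Theta_N^*$ is finite.}
Fix an integer $M>N$. For $|\alpha|=M$ the kernel $\partial^\alpha\varphi$ has vanishing moments of order less than $M$. So \eqref{E:dom} gives
\[
|\partial^\alpha(\phi_j*f)(x)|\lesssim2^{jM}\Theta_N^*(j,x),\qquad j\ge0,\ x\in\Omega.
\]
Let $K_1:=K\cap B(0,1)$ and $0<t\le1$. On the convex set $x-t2^{-j}K_1\subseteq\Omega$, the function $\phi_j*f$ differs from its Taylor polynomial of degree $M-1$ at $x$ by at most $Ct^M\Theta_N^*(j,x)$. Every polynomial $\pi$ of degree less than $M$ satisfies $|\pi(0)|\lesssim\|\pi\|_{L^r(K_1)}$. After rescaling we obtain
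\[
\Phi(j,x)\lesssim t^{-n/r}\Phi_r(j,x)+t^M\Theta_N^*(j,x).
\]
By Step 1 and \eqref{E:mod}, $\Theta_N^*\le Ct^{-n/r}(\Phi_r)_N^*+Ct^M\Theta_N^*$. For small $t$ the last term is absorbed.

\smallskip
\emph{Step 3: removal of the finiteness assumption.}
We may assume that $(\Phi_r)_N^*$ is finite. Since $f$ is tempered, $\Theta_{N'}^*$ is finite for some $N'\ge N$. Step 2 with $N'$ gives $\Theta\le C'(\Phi_r)_{N'}^*\le C'(\Phi_r)_N^*$. By \eqref{E:mod}, $\Theta_N^*$ is finite. So Step 2 applies with $N$ itself, and its constant does not depend on $f$.
\end{proof}

We now pass to norms. For $l\in\Z$ let $(S_lh)_j:=h_{j-l}$, where $h_k:=0$ for $k<0$. For $l\ge0$, replace each cube by its $l$th ancestor; for $l<0$, keep the cube. This shows that
\begin{equation}\label{E:shift}
\|S_lh\|_X\le2^{|l|n\tau}\|h\|_X.
\end{equation}

\begin{lemma}\label{L:seq}
\begin{enumerate}[\upshape(a)]
\item Let $0<r<\mu$. There is an $N_0$ such that $\|(\Phi_r)_N^*\|_{X^s}\lesssim\|\Phi\|_{X^s}$ for all $N\ge N_0$.
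\item Let $h_k=2^{ks}H_N^*(k,\cdot)$ for some $H$, and let $L>\sigma$. Then, uniformly in $l_0\ge0$,
\[
\Big\|\sum_{l\ge l_0}2^{-l(L-s)}S_lh\Big\|_X\lesssim2^{-l_0(L-\sigma)/2}\|h\|_X.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h_k:=2^{ks}\1_\Omega\Phi(k,\cdot)$, and for $m\ge1$ let
\[
(A_mh)_k(x):=\Big(2^{kn}\int_{B(x,2^{m-k})}h_k^r\Big)^{1/r}.
\]
Given $(k,y)$, take the least $m\ge1$ with $1+2^k|x-y|\le2^m$. Then $B(y,2^{-k})\subseteq B(x,2^{m-k})$ and $D((j,x),(k,y))\ge\max(2^{|j-k|},2^{m-1})$. Hence
\[
2^{js}(\Phi_r)_N^*(j,x)\lesssim\sum_{l\in\Z}\sum_{m\ge1}2^{|s||l|-N(|l|+m)/2}(S_lA_mh)_j(x).
\]
By \eqref{E:shift} it suffices to show that $\|A_mh\|_X\lesssim2^{mn(1/r+\tau)}\|h\|_X$.

Let $Q\in\Qc_J$ and $k\ge J$. All balls $B(x,2^{m-k})$ with $x\in Q$ lie in a union $Q^*$ of $3^n$ cubes of $\Qc_{J-m}$. So on $Q$ we have $(A_mh)_k\lesssim2^{mn/r}\mathcal M(\1_{Q^*}h_k^r)^{1/r}$, where $\mathcal M$ is the Hardy-Littlewood maximal operator. It is bounded on $L^{p/r}$, and on $L^{p/r}(\ell^{q/r})$ if $p<\infty$, by the Fefferman-Stein inequality \cite{FS}. This gives the required bound for all pairs with $k\ge J$.

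Pairs with $k<J$ occur only for $X=\ell^qM^p_\tau$, where $\tau\le1/p$. For these, H\"older's inequality gives
\[
(A_mh)_k\lesssim2^{mn/r}2^{(k-m)n(1/p-\tau)}\|h_k\|_{M^p_\tau}.
\]
Therefore $2^{nJ\tau}\|(A_mh)_k\|_{L^p(Q)}\lesssim2^{mn/r}\|h_k\|_{M^p_\tau}$.

(b) It suffices to show that $\|S_lh\|_X\lesssim(1+l)^{1/\mu}2^{l(\sigma-s)}\|h\|_X$ for $l\ge0$. This is clear for $X=\ell^qM^p_\tau$. For the other two spaces, fix $Q\in\Qc_J$. The functions $h_k$ with $k\ge J_+$ together contribute at most $\|h\|_X$. There remain at most $l$ indices, with $\max(0,J-l)\le k<J$. By \eqref{E:mod}, the values of $h_k$ on the cube $Q'\in\Qc_k$ containing $Q$ are all comparable. Hence
\[
2^{nJ\tau}\|h_k\|_{L^p(Q)}\lesssim2^{nJ\tau-n(J-k)/p}\|h_k\|_{L^p(Q')}\le2^{n(J-k)(\tau-1/p)}\|h\|_X\le2^{l(\sigma-s)}\|h\|_X.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(i)}]
Fix $r<\mu$ and an integer $N\ge N_0$. By \eqref{E:ext}, Proposition \ref{P:point} and Lemma \ref{L:seq}(a),
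\[
\|f\|_{\As^s}\lesssim\|\Theta_N^*\|_{X^s}\lesssim\|(\Phi_r)_N^*\|_{X^s}\lesssim\|f\|_\phi.\qedhere
\]
\end{proof}

We keep this $N$ from now on. By \eqref{E:sum}, the last chain of inequalities applies to $\phi=\theta$. Together with \ref{K:yao} it gives
\begin{equation}\label{E:ref}
\|f\|_{\As^s}\approx\|\Theta_N^*\|_{X^s}\approx\|f\|_\theta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(ii)}]
If (M) holds, apply \eqref{E:dom} with the least integer $L\ge0$ exceeding $\sigma$. Then Lemma \ref{L:seq}(b) and \eqref{E:ref} give $\|f\|_\phi\lesssim\|f\|_{\As^s}$.

Conversely, suppose that the lowest order of a nonvanishing moment of $\varphi$ is $L\le\sigma$. By Taylor's formula there is a nonzero homogeneous operator $\Pi(\partial)$ of order $L$ such that $2^{jL}\phi_j*f\to\Pi(\partial)f$ uniformly, for every $f\in C_c^\infty$. Choose $\xi\in\R^n\setminus\{0\}$ and $v$ with $\Pi(i\xi)v\ne0$. Fix $Q\in\Qc_J$ with $J\ge0$ and $\overline Q\subset\Omega$, and fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline Q$. For signs $\epsilon_k=\pm1$ let
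\[
f_m(x):=\chi(x)\sum_{k=1}^m\epsilon_k2^{-kL}e^{i2^k\xi\cdot x}v.
\]
For $j\ge J$ we have
\begin{equation}\label{E:low}
2^{j\sigma}\|\phi_j*f\|_{L^p(Q)}\lesssim_Q\|f\|_\phi.
\end{equation}
This is immediate if $\tau\le1/p$. If $\tau>1/p$, it follows by splitting $Q$ into cubes of $\Qc_j$.

If $L<\sigma$, then \eqref{E:low} gives $\|f_1\|_\phi=\infty$. If $L=\sigma$, $\tau\le1/p$ and $q<\infty$, then $\|f_1\|_\phi=\infty$ as well, because $2^{js}|\phi_j*f_1|$ tends to a positive constant on $Q$. Since $f_1\in\As^s$, the inequality fails in these cases.

It remains to treat $L=\sigma$ when $q=\infty$ or $\tau>1/p$. For all $M,B$, Taylor's formula and integration by parts give $|\lambda_j*(\chi e^{i2^k\xi\cdot})(x)|\lesssim2^{-M|j-k|}(1+|x|)^{-B}$. Hence $|\lambda_j*f_m(x)|\lesssim2^{-j\sigma}(1+|x|)^{-B}$, uniformly in $m$ and in the signs. In the present cases Definition \ref{D:spaces} then shows that $\|f_m\|_{\As^s}\lesssim1$. On the other hand, letting $j\to\infty$ in \eqref{E:low} gives
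\[
\|f_m\|_\phi\gtrsim\Big\|\sum_{k=1}^m\epsilon_ke^{i2^k\xi\cdot x}\Big\|_{L^p(Q)}.
\]
By Khintchine's inequality, the right side is $\gtrsim\sqrt m$ for some choice of signs. So the inequality fails here too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(iii)}]
Let $L\ge0$ be the least integer exceeding $\sigma$. Suppose that $z$ and a unit vector $v$ in the common kernel violate (T.a) or (T.b). We call these Cases (a) and (b), and write $\eta:=\re z$. We construct test functions depending on a large parameter $R$. No constant below depends on $R$.

\smallskip
\emph{Step 1: the test function.}
There are $k\ge0$ and $x_0\in\overline\Omega$ such that $U:=2^k(\Omega-x_0)$ satisfies
\begin{equation}\label{E:flat}
\eta\cdot u\ge-1\qquad\text{on }U\cap B(0,R),
\end{equation}
with $k\ge R$ in Case (a) and $k=0$ in Case (b). Indeed, choose $\eta'\in\Gamma_t$ with $|\eta-\eta'|\le1/(2R)$, and let $x_0$ be as in \eqref{E:prox} for $\eta'$. On $U\cap B(0,R)$ we then have $\eta\cdot u\ge-\frac12-(|\eta|+1)R^2/(2^{k+1}t)$. In Case (a) we take $k$ large. In Case (b) we may take $t$ as large as we please.

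Fix $\beta\in C_c^\infty(B(0,1))$ with $0\le\beta\le1$ and $\beta(0)=1$. Set
\[
g(u):=\beta(u/R)^{2N}e^{-z\cdot u}v,\qquad V(u):=\sup_{u'\in U}|g(u')|(1+|u-u'|)^{-N}.
\]
Then $V$ is finite, $V(u)\ge(1+|u|)^{-N}$, and $V(u-y)\le(1+|y|)^NV(u)$. We claim that on $U$
\begin{equation}\label{E:appr}
|\partial^\alpha(\nabla+z)g|\le C_\alpha R^{-1/2}V,\qquad|\partial^\alpha g|\le C_\alpha V.
\end{equation}
The first quantity vanishes outside $B(0,R)$. Inside, it is bounded by finitely many terms $CR^{-m}\beta(u/R)^{(2N-m)_+}e^{-\eta\cdot u}$ with $m\ge1$. Where $\beta(u/R)\ge R^{-1/2}$, each term is at most $CR^{-1/2}|g(u)|$. Elsewhere it is at most $CR^{-N-1/2}\lesssim R^{-1/2}V(u)$, by \eqref{E:flat}. The second bound in \eqref{E:appr} follows from the first by induction.

In Case (b) let $\Lambda$ be the identity. In Case (a) let $\Lambda:=\partial_i^{N+1}$, where $i$ is chosen with $z_i\ne0$. In both cases $\Lc(\Lambda\kappa)(z)=c\,\Lc\kappa(z)$ with a constant $c\ne0$. For $u\in U$ and $y\in K$,
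\[
g(u-y)-e^{z\cdot y}g(u)=-\int_0^1e^{(1-t)z\cdot y}\,y\cdot(\nabla+z)g(u-ty)\,dt,
\]
where $|e^{(1-t)z\cdot y}|\le1$ and $u-ty\in U$. Integrating against $\Lambda\kappa$ and using \eqref{E:appr}, we obtain
\begin{equation}\label{E:eig}
|\kappa*\Lambda g-c\,\Lc\kappa(z)g|\le C_\kappa R^{-1/2}V\quad\text{on }U,\qquad\kappa\in\Ss_K.
\end{equation}
Our test function is $f(x):=(\Lambda g)(u)$, where from now on $u=2^k(x-x_0)$.

\smallskip
\emph{Step 2: a lower bound.}
By \eqref{E:sum} there is a fixed $l_1$ such that $\Lc\kappa(z)\ne0$, where $\kappa=\vartheta^{(l_1)}$ in Case (a) and $\kappa=\theta_{l_1}$ in Case (b). For large $R$, \eqref{E:eig} gives
\[
|g(u)|\le C\Theta(k+l_1,x)+\tfrac12V(u),\qquad u\in U.
\]
Take the supremum that defines $V$ and absorb the last term. This yields
\begin{equation}\label{E:V}
V(u)\lesssim\Theta_N^*(k,x),\qquad x\in\R^n.
\end{equation}
In particular $0<\|f\|_{\As^s}<\infty$.

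\smallskip
\emph{Step 3: upper bounds.}
Fix $l_0\ge1$ and let $R>l_0$. Let $x\in\Omega$ and $j=k+l\ge0$.

If $|l|\le l_0$, then $\phi_j*f(x)=\kappa*\Lambda g(u)$, where $\kappa=\varphi^{(l)}$ in Case (a) and $\kappa=\phi_l$ in Case (b). We have $\Lc\kappa(z)v=0$. So \eqref{E:eig}, \eqref{E:V} and \eqref{E:mod} give
\[
\Phi(j,x)\le C_{l_0}R^{-1/2}\Theta_N^*(j,x).
\]

If $l>l_0$, then (M), Taylor's formula and \eqref{E:appr} give
\[
\Phi(j,x)\lesssim2^{-lL}V(u)\lesssim2^{-lL}\Theta_N^*(j-l,x).
\]

If $l<-l_0$, we are in Case (a). Then $\phi_j*f(x)=2^{l(N+1)}(\Lambda\kappa)^{(l)}*g(u)$ with $\kappa\in\{\phi_0,\varphi\}$. For $y\in K$, \eqref{E:V} and \eqref{E:mod} give $|g(u-y)|\lesssim(2^{|l|}+|y|)^N\Theta_N^*(j,x)$. Hence
\[
\Phi(j,x)\lesssim2^{-|l|}\Theta_N^*(j,x)\le2^{-l_0}\Theta_N^*(j,x).
\]

Combining the three ranges with Lemma \ref{L:seq}(b) and \eqref{E:ref}, we find
\[
\|f\|_\phi\lesssim\big(C_{l_0}R^{-1/2}+2^{-l_0(L-\sigma)/2}+2^{-l_0}\big)\|f\|_{\As^s}.
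\]
Choosing first $l_0$ and then $R$ makes the factor arbitrarily small. This contradicts the assumed inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:counter}]
Put $\phi_0:=\theta_0^{(m)}$ and $\kappa:=\theta_0^{(m)}-\theta_0^{(-m)}$. All moments of $\kappa$ vanish. For large $m$ we have $|\hat\phi_0|>\frac12$ on $\{|\xi|<2\}$ and $|\hat\kappa|>\frac12$ on $\{\frac12<|\xi|<2\}$. By Theorem \ref{T:main}, it suffices to modify $\kappa$ so that (T.a) fails.

If $n\ge2$, take $\phi_1:=\Delta\kappa$. Then \eqref{E:taub} holds. Projecting an exterior point onto $\overline\Omega$ gives a unit vector $\eta\in\Gamma_0$. Choose a unit vector $\xi\perp\eta$ and let $z:=\eta+i\xi$. Then $z\cdot z=0$, so $\Lc\phi_1(tz)=0$ for all $t>0$.

If $n=1$, then $K=(-\infty,0]$ and $\Gamma_0=[0,\infty)$. Consider the Blaschke product
\[
B(z):=\prod_{l\le0}\frac{z-2^l}{z+2^l}\prod_{l>0}\frac{2^l-z}{2^l+z}.
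\]
It is holomorphic off $(-\infty,0]$, bounded by $1$ in the right half-plane, and unimodular on $i\R\setminus\{0\}$. Since $B(2z)=-B(z)$, its $k$th derivative at $i\xi$ is $O(|\xi|^{-k})$. So the restriction of $e^{-z}B(z)\Lc\kappa(z)$ to $i\R$ is a Schwartz function that vanishes to infinite order at $0$. By the Paley-Wiener theorem, $e^{-z}B(z)\Lc\kappa(z)=\Lc\phi_1(z)$ for a Schwartz function $\phi_1$ supported in $(-\infty,-1]$. All moments of $\phi_1$ vanish, $|\hat\phi_1|=|\hat\kappa|$, and $\Lc\phi_1(2^l)=0$ for all $l\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:der}]
The inequality $\gtrsim$ in \eqref{E:der} follows from \ref{K:ops}.

First let $\Omega$ be special. For $J\ge0$ define a dyadic family $\phi^J$ as follows. Its generator is the matrix $\varphi:=\sum_\alpha A_\alpha\partial^\alpha\vartheta$, padded with zero rows. Its kernel $\phi_0$ is the block column formed by $\theta_0I,\dots,\theta_JI$ and $\sum_\alpha A_\alpha\partial^\alpha\theta_0$. Then (M) holds, and $\phi_j*f=2^{-jm}\theta_j*\Ab f$ for $j\ge1$. By \eqref{E:ref} and \eqref{E:shift},
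\begin{equation}\label{E:two}
\|f\|_{\phi^0}\lesssim\|f\|_{\As^{s-m}}+\|\Ab f\|_{\As^{s-m}}\le C_J\|f\|_{\phi^J}+C2^{-Jm}\|f\|_{\As^s},
\end{equation}
where $C$ does not depend on $J$.

We have $\Lc\varphi(z)=(-1)^m\Lc\vartheta(z)\Ab(z)$. By \eqref{E:sum}, (T.a) is therefore equivalent to the injectivity condition of the theorem. That condition also implies (T.b): either $\Lc\theta_0(z)\ne0$, or $z\ne0$ and $\Lc\theta_j(z)\ne0$ for some $j\ge1$. So injectivity implies \eqref{E:der}, by Theorem \ref{T:main}(i) and \eqref{E:two}. Conversely, \eqref{E:der} and \eqref{E:two} with large $J$ give $\|f\|_{\As^s}\lesssim\|f\|_{\phi^J}$ for $f\in\As^s$. Then Theorem \ref{T:main}(iii) yields (T.a).

Now let $\Omega$ be bounded, and suppose that $\Ab(z)$ is injective for all $z\in\C^n\setminus\{0\}$. This property is invariant under rotations. Take a finite smooth partition of unity $(\chi_\nu)$ near $\overline\Omega$ such that, near $\supp\chi_\nu$, the domain $\Omega$ agrees with a rotated special Lipschitz domain. Apply the special case to each $\chi_\nu f$. The commutators $[\Ab,\chi_\nu]$ have order at most $m-1$, so \ref{K:ops} gives
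\[
\|f\|_{\As^t}\lesssim\|f\|_{\As^{t-1}}+\|\Ab f\|_{\As^{t-m}},\qquad t\in\R.
\]
Using this for $t=s,s-1,\dots,s-m+1$ proves \eqref{E:der}.

Conversely, suppose that $\Ab(z)v=0$ with $z_i\ne0$ and $v\ne0$. The functions $f_t:=e^{tz\cdot x}v$ satisfy $\Ab f_t=0$. Thus \eqref{E:der} would give
\[
|tz_i|^m\|f_t\|_{\As^{s-m}}=\|\partial_i^mf_t\|_{\As^{s-m}}\lesssim\|f_t\|_{\As^s}\lesssim\|f_t\|_{\As^{s-m}},
\]
which is false for large $t$.
\end{proof}

\section{Examples and Further Open Questions}

The two cones are often easy to compute. If $\rho$ is $C^2$, then $\Gamma_0$ is the closed cone generated by the inner normals $(-\nabla\rho(x'),1)$. If $\rho$ is bounded, then $\Gamma_\infty=[0,\infty)e_n$. On a half-space both cones equal this ray. The next example shows that neither the cone $K$ nor the classical normals determine which kernels work.

\begin{ex}\label{X:wedge}
The wedges $\Omega_\pm:=\{x\in\R^3:x_3>\pm|x_1|\}$ have the same cone $K=\{y_3\le-|y_1|\}$ and the same classical normals. No exterior ball touches the edge of $\Omega_-$, and
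\[
\Gamma_0(\Omega_+)=\{\eta_2=0,\ \eta_3\ge|\eta_1|\},\qquad\Gamma_0(\Omega_-)=\{\eta_2=0,\ \eta_3=|\eta_1|\}.
\]
Take $\phi_0\in\Ss_K$ with $\int\phi_0=1$, and let $\varphi:=(\partial_1+\partial_2^2+\partial_3^2)^L\phi_0$ with an integer $L>\max(\sigma,0)$. Then (M) holds, and
\[
\Lc\varphi(tz)=t^L\big(-z_1+t(z_2^2+z_3^2)\big)^L\Lc\phi_0(tz).
\]
This is nonzero for all small $t>0$, unless $z_1=z_2^2+z_3^2=0$. If $\re z\in\Gamma_0(\Omega_-)$, these equations force $\re z=0$ and then $z=0$. Hence \eqref{E:main} holds on $\Omega_-$. It fails on $\Omega_+$ and on $\{x_3>0\}$, because of $z=(0,i,1)$.

For this family there is no formula $f=\sum_j\psi_j*\phi_j*f$ on $\Ss'(\R^3)$ with $\psi_j\in\Ss_K$. Indeed, applied to $\1_{\Omega_+}e^{-tz\cdot x}$ with $z=(0,i,1)$, it would give $\Lc\psi_0(tz)\Lc\phi_0(tz)=1$. This is false for large $t$.
\end{ex}

The assumption $\supp\varphi\subseteq K$ is forced by the problem. Suppose that, for all $j\ge1$, the restriction of $\varphi^{(j)}*f$ to $\Omega$ depends only on $f|_\Omega$. Testing on Dirac masses gives $\overline\Omega-2^{-j}y\subseteq\overline\Omega$ for all $y\in\supp\varphi$ and $j\ge1$. Finite sums of the numbers $2^{-j}$ are dense in $[0,\infty)$, so $y\in K$.

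\medskip
Proposition \ref{P:point} does not involve the function space, so it should also be of use for the local and variable exponent scales mentioned in \cite[Section 4]{Yao}. Its proof is by compactness and gives no explicit constant.

\begin{ques}
For scalar kernels, is there an explicit bound for the constant in Theorem \ref{T:main}(i) in terms of the parameters, $\|\nabla\rho\|_{L^\infty}$, finitely many Schwartz seminorms of $\phi_0$ and $\varphi$, and quantitative lower bounds in (T.a) and (T.b)?
\end{ques}

\end{document}
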